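\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Sh}{\widehat{S}}

\begin{document}

\title{Congestion-Approximators of Quality $O(\sqrt{\log n})$,\\
and the Number of Rows Needed to Beat $\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for each fixed $\delta>0$, every capacitated undirected graph has
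a congestion-approximator of quality $O(\sqrt{\log n})$ with $2^{O(n^{\delta})}$
rows. Conversely, there are graphs on which every matrix with $N\ge n$ rows has
quality $\Omega(\log n/\log\log N)$, and this stays true when each row is
replaced by an electrical flow computation. The lower bound is tight on planar
graphs for all $N\ge 8n^4$. The general construction combines the small-set
argument of Arora, Barak and Steurer with the Markov type of finite metrics.
\end{abstract}

\section{Introduction}

Many fast flow algorithms begin by replacing the exponentially many cuts of a
graph with a short list. The resulting object is a congestion-approximator: a
matrix $R$ such that $\|Rb\|_\infty$ estimates, within a factor $\alpha$, the
congestion needed to route any demand $b$. Building on work of
Madry~\cite{Madry10}, Sherman~\cite{Sherman13} used such matrices to
approximate undirected maximum flows in almost-linear time. Kelner et
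al.~\cite{KLOS14} did the same with oblivious routings. Peng~\cite{Peng16}
reached $O(m\,\mathrm{polylog}(n))$ time by running Sherman's algorithm and the
construction of R\"acke, Shah and T\"aubig~\cite{RST14} inside each other.
Faster constructions followed~\cite{LRW25,Vaughn26}, and Wice~\cite{Wice26}
recently used the cuts of an approximator as coordinates to compute exact
minimum-cost flows in near-linear time. The running times of all these
algorithms grow with the quality $\alpha$.

The standard approximators come from trees and oblivious
routings~\cite{Racke02}, and both sources stop at quality $\log n$.
Polynomially many trees give $O(\log n)$~\cite{Racke08}, while oblivious
routing on a grid loses $\Omega(\log n)$~\cite{BL99,MMVW97}. A single tree
gives $O(\log n\log\log n)$~\cite{RS14} and also has an $\Omega(\log n)$ lower
bound; see \cite[Section~5]{BJS26} and~\cite{OneTree26} for recent work. Peng
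counts the logarithmic loss of oblivious routing among the obstacles to faster
algorithms.

The flow algorithms, however, accept matrices that come from neither source,
and listing all cuts gives quality $1$. This raises the question of whether the
logarithm is a property of graphs or only of our constructions. To our
knowledge, no approximator of subexponential size and quality $o(\log n)$ was
known for general graphs, and the logarithmic lower bounds had not been
extended to arbitrary matrices.

In this paper we address both directions.
\begin{enumerate}
\item There are unit-capacity series-parallel graphs on which every
approximator with $N\ge n$ rows has quality $\Omega(\log n/\log\log N)$
(Theorem~\ref{thm:lower}). So polynomial size cannot improve on R\"acke's bound
by more than a $\log\log n$ factor, and constant quality needs
$2^{n^{\Omega(1)}}$ rows. The same bound holds for a maximum of $N$ Euclidean
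or $\ell_1$ norms of arbitrary dimension.
\item For each fixed $\delta>0$, every graph has an approximator of quality
$O(\delta^{-5/2}\sqrt{\log n})$ made of $2^{O(n^\delta)}$ cuts
(Theorem~\ref{thm:upper}).
\item On graphs that exclude a fixed minor, the lower bound is attained for
every $N\ge 8n^4$ (Theorem~\ref{thm:minor} and Corollary~\ref{cor:tight}).
\end{enumerate}

For the lower bound we hide a random cut in a recursive series-parallel graph,
and load it once at each level of the recursion. Similar nested instances
appear in online lower bounds~\cite{IW91,BL99}. The observation that handles
arbitrary matrices is that a row measures only a weighted average of edge
congestions, and the demand can be routed around any one choice of weights.

For the upper bound we predict a random cut from few bits. We need a partition
into small parts such that the prediction is rarely wrong at the ends of the
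edges between parts. The main steps are:
\begin{enumerate}
\item Run a random walk that is slow across the edges that are often cut.
\item While this walk has many small eigenvalues, remove a small set with small
boundary, by the argument of Arora, Barak and Steurer~\cite{ABS15}.
\item Once it has few, predict the cut from its projection onto their
eigenvectors. Then recurse on the parts.
\end{enumerate}
The prediction error is controlled by how far the walk travels. This is where
$\sqrt{\log n}$ enters: it bounds the Markov type~\cite{Ball92,NPSS06} of any
$n$-point metric.

Section~\ref{sec:background} collects the tools we use. We prove the lower
bound in Section~\ref{sec:lower}, give the general construction in
Section~\ref{sec:upper}, and treat minor-free graphs in
Section~\ref{sec:minor}.

These results do not give a faster maximum flow algorithm, and they do not
fully determine the trade-off on general graphs. Three gaps remain:
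\begin{enumerate}
\item With polynomially many rows, the best quality lies between
$\log n/\log\log n$ and $\log n$.
\item With $2^{n^\delta}$ rows, our lower bound is only $\Omega(1/\delta)$. We
do not know whether $\sqrt{\log n}$ is necessary.
\item Our upper bounds are existence statements. We do not bound the time
needed to find the cuts.
\end{enumerate}

\section{Background}
\label{sec:background}

Throughout, $G=(V,E,u)$ is a connected undirected graph with $n\ge2$ vertices
and positive capacities. A demand is a vector $b\in\mathbb{R}^V$ with sum zero.
A flow $f$ routes $b$ if its net outflow at each $v$ is $b_v$, and $\opt(b)$ is
the least value of $\max_e|f_e|/u_e$ over such flows.

A cut is a set $S$ with $\emptyset\ne S\subsetneq V$. We write $u(A,B)$ for the
capacity between disjoint sets, $u(S)=u(S,V\setminus S)$, and $E(X)$ for the
edges inside $X$. For a vector $z$ we write $z(A)=\sum_{v\in A}z_v$. By the
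maxflow-mincut theorem, $\opt(b)=\max_S|b(S)|/u(S)$. The total variation of
$x\in\mathbb{R}^V$ is $\TV(x)=\sum_{e=ab}u_e|x_a-x_b|$.

\subsection{Congestion Approximators}

\begin{definition}[\cite{Sherman13}]
A congestion-approximator of quality $\alpha$ is a matrix $R$ such that
$\|Rb\|_\infty\le\opt(b)\le\alpha\|Rb\|_\infty$ for all demands $b$.
\end{definition}

Our constructions work in the dual, where each cut is written as a cheap sum of
vectors from a fixed list, as in \cite[Lemma~3.2]{Wice26}. It is enough to do
this on average.

\begin{lemma}
\label{lem:boost}
Suppose that for every random cut $S$ there is a fixed set
$\cX\subseteq\{-1,0,1\}^V$ of size at most $N_0$ with the following property.
Each outcome $\one_S$ is a constant vector plus a sum of vectors from $\cX$,
and the total variations of the summands add up to at most $\alpha\,\Ex\,u(S)$
in expectation. Then $G$ has a congestion-approximator of quality $2\alpha$
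with at most $2nN_0$ rows, each of the form $\one_A/u(A)$ for a cut $A$.
\end{lemma}

\begin{proof}
Given a collection of cuts, draw $S$ from it with probability proportional to
$1/u(S)$. The hypothesis then says that the cost of representing $S$, divided
by $u(S)$, has uniform average at most $\alpha$. So at least half of the cuts
have cost at most $2\alpha u(S)$. Start with all cuts and repeat on those that
remain. After $n$ rounds, every cut is represented at this cost from a list of
at most $nN_0$ vectors.

Each listed $x$ equals $\one_A-\one_B$ for disjoint $A$ and $B$, and
$\TV(x)=u(A)+u(B)$. Give $R$ the row $\one_A/u(A)$ for each such set $A$ or $B$
that is a cut. Then $\|Rb\|_\infty\le\opt(b)$ and
$|\langle x,b\rangle|\le\TV(x)\|Rb\|_\infty$. Summing over the representation
of $S$ gives $|b(S)|\le2\alpha u(S)\|Rb\|_\infty$.
\end{proof}

The lower bound applies to more than single rows. For a probability vector $w$
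on $E$ and $p\ge1$, let
\[
F_{w,p}(b)=\min_{f\text{ routes }b}\Big(\sum_e w_e|f_e/u_e|^p\Big)^{1/p}.
\]
This is at most $\opt(b)$ and is nondecreasing in $p$. For $p=2$ its square is
the energy of an electrical flow.

\begin{definition}
Let $p\ge2$. A \emph{test of order $p$} is a function $T$ on demands of one of
two kinds:
\begin{enumerate}
\item $T(b)=\|Ab\|_q$, for some $q\in[1,2]$ and some matrix $A$ with
$\|Ab\|_q\le\opt(b)$ for all $b$;
\item $T=F_{w,q}$, for some $w$ and some $q\in[1,p]$.
\end{enumerate}
\end{definition}

Each row of a congestion-approximator is a test of the first kind. We use the
following form of Grothendieck's theorem, combined with Pietsch domination.

\begin{theorem}[see {\cite[Chapters~2 and~3]{DJT95}}]
\label{thm:groth}
Let $1\le q\le2$, and let $C$ be a real matrix with
$\|Cz\|_q\le\|z\|_\infty$ for all $z$. Then there is a probability vector $w$
with $\|Cz\|_q\le2\big(\sum_i w_iz_i^2\big)^{1/2}$ for all $z$.
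\end{theorem}

\begin{corollary}
\label{cor:test}
For each test $T$ of order $p$ there is a $w$ with $T\le2F_{w,p}$.
\end{corollary}

\begin{proof}
For the second kind this is monotonicity in $p$. For the first, let $Cz=Ab$,
where $b$ is the demand routed by the flow $f_e=u_ez_e$. Then
$\|Cz\|_q\le\opt(b)\le\|z\|_\infty$, so Theorem~\ref{thm:groth} gives
$T\le2F_{w,2}\le2F_{w,p}$.
\end{proof}

\subsection{Metrics, Walks and Partitions}
\label{sec:metrics}

As in~\cite{Racke08}, averaging turns our cut problem into a metric one. Given
a random cut $S$, define positive lengths and a volume by
\[
\ell_e=\Pr[e\text{ crosses }S]+\frac{\Ex\,u(S)}{\sum_{e'}u_{e'}},
\qquad
W(X)=\sum_{e\in E(X)}u_e\ell_e .
\]
Let $\dist$ be the shortest path metric of $G$ under $\ell$. Then
\begin{equation}
\label{eq:sep}
W(V)=2\,\Ex\,u(S)
\qquad\text{and}\qquad
\Pr[S\text{ separates }a\text{ from }b]\le\dist(a,b).
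\end{equation}

\begin{theorem}[Naor, Peres, Schramm and Sheffield~\cite{NPSS06}]
\label{thm:markov}
Let $p\ge2$, and let $Z_0,Z_1,\dots$ be a stationary reversible Markov chain on
a finite subset of $\ell_p$. Then for all $j\ge1$,
\[
\Ex\|Z_j-Z_0\|_p^2\le16(p-1)\,j\;\Ex\|Z_1-Z_0\|_p^2 .
\]
\end{theorem}

The map $v\mapsto(\dist(v,z))_{z\in V}$ is an isometry into $\ell_\infty^n$.
For $p=\max\{2,\log_2n\}$, the $\ell_p$ and $\ell_\infty$ norms on
$\mathbb{R}^n$ differ by a factor of at most $2$. So every stationary
reversible chain on a subset of $V$ satisfies
\begin{equation}
\label{eq:markov}
\Ex\,\dist(Z_0,Z_j)^2\le M^2j\;\Ex\,\dist(Z_0,Z_1)^2,
\qquad M=8\sqrt{\log_2n}.
\end{equation}

\begin{theorem}[Klein, Plotkin and Rao~\cite{KPR93}; see also~\cite{FT03}]
\label{thm:kpr}
For each graph $H$ there is a constant $\gamma\ge1$ with the following
property. If $G$ has no $H$ minor, then for all edge lengths $\ell$ and all
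$\Delta>0$ there is a random partition of $V$ whose parts have
$\dist$-diameter at most $\Delta$, and which cuts each edge $e$ with
probability at most $\gamma\ell_e/\Delta$.
\end{theorem}

We also need to group vertices by a slowly varying scale. This is the usual
random shift.

\begin{lemma}
\label{lem:classes}
Let $X\subseteq V$, and let $\rho:X\to[0,\infty)$ be $1$-Lipschitz for $\dist$.
There is a random partition of $X$ into \emph{classes} such that:
\begin{enumerate}
\item each class is a single vertex with $\rho=0$, or lies in
$\{\theta\le\rho<2\theta\}$ for some $\theta>0$;
\item each $e=ab\in E(X)$ satisfies
$(\rho_a+\rho_b)\Pr[e\text{ is cut}]\le5\ell_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the vertices with $\rho_v>0$ by $\lfloor\log_2\rho_v+\xi\rfloor$, where
$\xi$ is uniform in $[0,1)$. Say $\rho_a\ge\rho_b$. If $\rho_a\le2\ell_e$, the
bound is immediate. Otherwise $\rho_a+\rho_b\le3\rho_b$, and $e$ is cut with
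probability at most $\log_2(\rho_a/\rho_b)\le\ell_e/(\rho_b\ln2)$.
\end{proof}

\section{Lower Bound}
\label{sec:lower}

Fix integers $p,r\ge2$ and put $k=8\cdot3^p$. A \emph{piece} is a graph $Q$
with two poles $s(Q)$ and $t(Q)$. A piece of height $0$ is one edge of capacity
$1$. A piece of height $h\ge1$ consists of $r$ \emph{chains} joined in parallel
between its poles. Each chain is $k$ pieces of height $h-1$ joined in series,
and these pieces are the \emph{children} of $Q$. Our graph $G$ is a piece of
height $L$. It has $(rk)^L$ edges.

If $Q$ has height $h$, then sending one unit along each of its edges, directed
from $s(Q)$ towards $t(Q)$, routes the demand
\[
\chi(Q)=r^h\big(\one_{s(Q)}-\one_{t(Q)}\big).
\]
The demands $\chi$ of the children in any one chain sum to $\chi(Q)/r$.

In every chain of every piece, mark one child independently and uniformly at
random. Call $G$ \emph{active}, and call the marked children of active pieces
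active. Our random demand is
\[
b=\sum_{Q\text{ active}}\chi(Q).
\]

\begin{lemma}
\label{lem:hard}
For every outcome, $\opt(b)\ge L+1$.
\end{lemma}

\begin{proof}
Define a cut $S$ recursively. Place $s(G)$ inside $S$ and $t(G)$ outside. In
each chain of an active piece, place the children before the marked child
inside $S$, place those after it outside, and recurse on the marked child.
Every active $Q$ then has $s(Q)\in S$ and $t(Q)\notin S$.

There are $r^{L-h}$ active pieces of height $h$, so $b(S)=(L+1)r^L$. The edges
crossing $S$ are the active pieces of height $0$, so $u(S)=r^L$.
\end{proof}

Now fix a probability vector $w$ on the edges. Write $w(Q)$ and $w(C)$ for the
total weight of a piece $Q$ and a chain $C$. Call $C$ \emph{light} if its
marked child has weight at most $4w(C)/k$.

\begin{lemma}
\label{lem:route}
If at least half of the chains are light in every piece of positive height,
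then $F_{w,p}(b)\le4$.
\end{lemma}

\begin{proof}
For an active piece $Q$ and a real $a\ge1$, let $b(Q,a)$ be $a\chi(Q)$ plus the
sum of $\chi$ over the active pieces strictly inside $Q$. We show by induction
on the height that $b(Q,a)$ can be routed inside $Q$ by a flow $f$ of cost
\[
\sum_{e\in Q}w_e|f_e|^p\le2(2a)^p\,w(Q).
\]
At height $0$ the cost is $a^pw(Q)$.

Suppose $Q$ has $r'\ge r/2$ light chains, and put $a'=ar/r'\le2a$. Then
$a\chi(Q)$ is the sum of $a'\chi(Q')$ over the children $Q'$ in light chains.
We route $b(Q,a)$ one chain at a time.

In a light chain $C$, send $a'$ along every edge of the unmarked children. In
the marked child $Q'$, route $b(Q',a'+1)$ by induction. As $a'+1\le3a$ and
$k=8\cdot3^p$, the cost is at most
\[
(2a)^pw(C)+2(6a)^p\cdot\frac{4}{k}\,w(C)=2(2a)^pw(C).
\]
In any other chain $C$, route only $b(Q',1)$ in the marked child $Q'$. This
costs at most $2\cdot2^pw(C)\le2(2a)^pw(C)$. Summing over the chains completes
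the induction.

Since $b=b(G,1)$ and $w(G)=1$, we get $F_{w,p}(b)\le2^{1+1/p}\le4$.
\end{proof}

\begin{theorem}
\label{thm:lower}
For all integers $n,N,p\ge2$ there are a unit-capacity series-parallel graph
with at most $n$ vertices and a random nonzero demand $b$ with the following
property. For any fixed tests $T_1,\dots,T_N$ of order $p$, with probability at
least $1-1/(nN)$,
\[
\opt(b)\ \ge\ \Omega\!\left(\frac{\log n}{p+\log\log(nN)}\right)\cdot\max_iT_i(b).
\]
In particular, for $N\ge n$ there is such a graph on which every
congestion-approximator with at most $N$ rows has quality
$\Omega(\log n/\log\log N)$.
\end{theorem}

\begin{proof}
Take $r=\lceil16\ln(nN)\rceil$ and $L=\lfloor\ln n/\ln(rk)\rfloor$. Then $G$
has at most $n$ edges and at most $n$ pieces of positive height. It also has at
most $n$ vertices, since for $L\ge1$ all degrees are at least $2$.

By Corollary~\ref{cor:test}, choose $w_i$ with $T_i\le2F_{w_i,p}$. Fewer than
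$k/4$ children of a chain can each carry more than a $4/k$ fraction of its
weight. So each chain is light for $w_i$ with probability at least $3/4$,
independently of the others. By Hoeffding's inequality, a given piece has fewer
than $r/2$ light chains with probability at most $e^{-r/8}\le(nN)^{-2}$.

Take a union bound over the pieces and the tests. With probability at least
$1-1/(nN)$, Lemma~\ref{lem:route} gives $\max_iT_i(b)\le8$. On the other hand,
Lemma~\ref{lem:hard} gives $\opt(b)\ge L+1\ge\ln n/\ln(rk)$, and
$\ln(rk)=O(p+\log\log(nN))$. The last claim is the case $p=2$.
\end{proof}

The distribution of $b$ does not depend on the tests. The bound therefore also
holds for a random list of tests that only has to be accurate with constant
probability on each fixed demand.

\section{Recursive Construction}
\label{sec:upper}

Fix an integer $K$ with $2\le K\le n$, and let $\Lambda=\ln n/\ln K$. In view
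of Lemma~\ref{lem:boost}, we also fix a random cut $S$ and use the notation of
Section~\ref{sec:metrics}.

A \emph{guess} on $X\subseteq V$ is a set $\Sh\subseteq X$ that is a function
of $S$. Its \emph{size} is the number of values it can take. Its \emph{error}
at $v\in X$ is $\epsilon_v=\Pr[v\in S\sd\Sh]$. We first show that a set of
vertices either contains a small set with small boundary, or admits an accurate
guess of small size.

\begin{lemma}
\label{lem:dichotomy}
Let $Y\subseteq V$ be nonempty and let $A>0$. Let $\nu$ be a positive vector on
$Y$ with
\[
\nu_v\ge A\sum_{e\in E(Y),\,e\ni v}u_e\ell_e\qquad\text{for all }v\in Y.
\]
Then at least one of the following holds.
\begin{enumerate}
\item There is a nonempty $U\subseteq Y$ with $|U|\le|Y|/K$ and
$u(U,Y\setminus U)\le\nu(U)/48$.
\item There is a guess on $Y$ of size at most $(n+1)^{5K^3}$ with
\[
\sum_{v\in Y}\nu_v\epsilon_v\le384\,M\sqrt{\Lambda\,\nu(Y)\,W(Y)/A}.
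\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\mathbb{R}^Y$ the inner product $\langle f,g\rangle=\sum_v\nu_vf_vg_v$.
Let $\mathcal{L}$ be the self-adjoint operator with quadratic form
\[
\cE(f)=\langle f,\mathcal{L}f\rangle
=\sum_{e=ab\in E(Y)}\frac{u_e}{\ell_e}(f_a-f_b)^2 .
\]
The matrices $P_t=e^{-t\mathcal{L}}$ are stochastic and satisfy
$\nu_aP_t(a,b)=\nu_bP_t(b,a)$. Put $\lambda=A/(2\cdot48^2\Lambda)$.

\medskip\noindent
\emph{Case 1: at least $5K^3$ eigenvalues of $\mathcal{L}$ are at most
$\lambda$.} We follow~\cite{ABS15}, with an averaging step that makes the set
small in cardinality rather than in mass.

Let $\tau=(\ln K)/\lambda$ and $q_y=P_{2\tau}(y,y)$. Then
$\sum_yq_y=\operatorname{tr}P_{2\tau}\ge5K^3K^{-2}=5K$. So the terms with
$q_y\ge1/n$ sum to at least $4K$. Let $n_y$ be the number of $v$ with
$P_\tau(v,y)>q_y/4$. Since
\[
\sum_yn_yq_y/4\le\sum_{v,y}P_\tau(v,y)=|Y|,
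\]
some $y$ has both $q_y\ge1/n$ and $n_y\le|Y|/K$.

For this $y$, let $f_t(v)=P_t(v,y)$. Reversibility gives
$\sum_v\nu_vf_t(v)=\nu_y$ and $\|f_t\|^2=\nu_yP_{2t}(y,y)$. The function
$\|f_t\|^2$ is a nonnegative combination of exponentials in $t$, so its
logarithm is convex. That logarithm has derivative $-2\cE(f_t)/\|f_t\|^2$, and
it decreases by $\ln(1/q_y)\le\ln n$ on $[0,\tau]$. Hence
\[
\cE(f_\tau)\le\frac{\ln n}{2\tau}\|f_\tau\|^2=\frac{\lambda\Lambda}{2}\|f_\tau\|^2 .
\]
Let $g=\max\{f_\tau-q_y/4,\,0\}$, which is supported on $n_y$ vertices. From
$g^2\ge f_\tau^2-q_yf_\tau/2$ we get $\|g\|^2\ge\|f_\tau\|^2/2>0$. Truncation
does not increase $\cE$, so $\cE(g)\le\lambda\Lambda\|g\|^2$. By
Cauchy--Schwarz and the hypothesis on $\nu$,
\[
\sum_{e=ab\in E(Y)}u_e|g_a^2-g_b^2|
\le\cE(g)^{1/2}\Big(\sum_{e=ab\in E(Y)}u_e\ell_e(g_a+g_b)^2\Big)^{1/2}
\le\sqrt{\frac{2\lambda\Lambda}{A}}\,\|g\|^2=\frac{\|g\|^2}{48}.
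\]
With $U_s=\{g^2>s\}$, the left side is $\int_0^\infty u(U_s,Y\setminus U_s)\,ds$,
and $\|g\|^2=\int_0^\infty\nu(U_s)\,ds$. So some nonempty $U_s$ satisfies the
first conclusion.

\medskip\noindent
\emph{Case 2: fewer than $5K^3$ eigenvalues are at most $\lambda$.}
Let $\Pi$ be the orthogonal projection onto the span of their eigenvectors. Put
$x=\one_{S\cap Y}$ and $\Sh=\{v:(\Pi x)_v>1/2\}$. The functions $\Pi x-1/2$ lie
in a linear space of dimension at most $5K^3$. Their positivity sets therefore
have VC dimension at most $5K^3$, and the Sauer--Shelah lemma gives the bound
on the size.

Now let $\tau=1/\lambda$. Each wrongly guessed vertex has
$|x_v-(\Pi x)_v|\ge1/2$, so these vertices have total mass at most
\[
4\|x-\Pi x\|^2\le\frac{4}{1-1/e}\langle x,(I-P_\tau)x\rangle
\le4\sum_{a,b}\nu_aP_\tau(a,b)(x_a-x_b)^2 .
\]
Take expectations using~\eqref{eq:sep}, and apply Cauchy--Schwarz:
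\[
\sum_v\nu_v\epsilon_v\le4\sqrt{\nu(Y)D(\tau)},
\qquad\text{where }D(t)=\sum_{a,b}\nu_aP_t(a,b)\,\dist(a,b)^2 .
\]
Inequality~\eqref{eq:markov} for the chain $P_{\tau/j}$ says that
$D(\tau)\le M^2jD(\tau/j)$. Letting $j\to\infty$ gives
\[
D(\tau)\le M^2\tau D'(0)
=2M^2\tau\sum_{e=ab\in E(Y)}\frac{u_e}{\ell_e}\dist(a,b)^2
\le2M^2\tau\,W(Y).
\]
Substituting $\tau=2\cdot48^2\Lambda/A$ gives the second conclusion.
\end{proof}

Next we use this lemma to improve a partition and a guess together. The
\emph{cost} of a partition $\cP$ of $X$ with a guess on $X$ is
\[
Z=\sum_{e=ab\in E(X)\text{ cut by }\cP}u_e(\epsilon_a+\epsilon_b).
\]
Let $\beta=2700M\sqrt{\Lambda}$. Figure~\ref{fig:improve} shows one round of
improvement.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
$\textsc{Improve}(X,\cP,\Sh)$, where $(\cP,\Sh)$ has cost $Z>\beta W(X)$
\begin{enumerate}
\item Set $\rho_v=\min_{z\in X}\big(\epsilon_z+\dist(z,v)\big)$. Let each $v$
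copy the guess at a minimizing $z$.
\item Split $X$ into classes by Lemma~\ref{lem:classes}. Choose an outcome in
which the edges $e=ab$ between classes have
$\sum u_e(\rho_a+\rho_b)\le5W(X)$. Each class with at most $|X|/K$ vertices
becomes a new part.
\item For each other class $Y\subseteq\{\theta\le\rho<2\theta\}$:
\begin{enumerate}
\item Let $\sigma_v$ be the capacity of the edges of $E(Y)$ at $v$ that $\cP$
cuts. Set
\[
A=\frac{Z}{\theta\,W(X)},\qquad
\nu_v=\sigma_v+A\sum_{e\in E(Y),\,e\ni v}u_e\ell_e .
\]
\item Remove the isolated vertices of $G[Y]$ as singleton parts.
\item Keep $A$ and $\nu$ fixed. While the remaining set has a subset $U$ as in
the first conclusion of Lemma~\ref{lem:dichotomy}, remove $U$ as a new part.
\item Split the remainder into parts along $\cP$. At each of its vertices, use
the guess from the second conclusion of Lemma~\ref{lem:dichotomy} if that has
smaller error than the guess from Step~1.
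\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{Halving the cost of a partition and a guess}
\label{fig:improve}
\end{figure}

\begin{lemma}
\label{lem:split}
Every nonempty $X\subseteq V$ has a partition into parts of at most
$\max\{1,|X|/K\}$ vertices, and a guess of size $\exp(O(K^4\log^2n))$, whose
cost is at most $\beta W(X)$.
\end{lemma}

\begin{proof}
If $|X|\le K$, take singletons and $\Sh=S\cap X$. So assume $|X|>K$.

We start from a minimum spanning forest of $G[X]$ under $\ell$. Root its trees,
and repeatedly delete a deepest vertex whose current subtree has more than
$|X|/K$ vertices. This deletes fewer than $K$ vertices and leaves trees with at
most $|X|/K$ vertices. Take these trees and the deleted vertices as parts. If
nothing was deleted, the cost is zero for any guess.

Otherwise, guess that each vertex is on the same side of $S$ as its nearest
deleted vertex. This guess has size at most $2^K$. If $e=ab$ is cut, the forest
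path from $a$ to $b$ contains a deleted vertex, and each edge on it has length
at most $\ell_e$. By~\eqref{eq:sep}, $\epsilon_a+\epsilon_b\le n\ell_e$. So the
initial cost is at most $nW(X)$.

We apply \textsc{Improve} while $Z>\beta W(X)$. Its parts have at most $|X|/K$
vertices. The function $\rho$ is $1$-Lipschitz and is at most the old error.
By~\eqref{eq:sep}, the new error at each $v$ is at most $\rho_v$. Summing over
the classes in Step~3 gives
\begin{equation}
\label{eq:mass}
\sum_Y\theta\,\nu(Y)
\le\sum_Y\sum_{v\in Y}\sigma_v\rho_v+\sum_Y\frac{2Z\,W(Y)}{W(X)}\le3Z .
\end{equation}
There are three kinds of edges between the new parts.
\begin{enumerate}
\item Edges between classes cost at most $5W(X)$.
\item The edges cut in Step~3(c) within a class $Y$ have total capacity at most
$\nu(Y)/48$, and both of their ends have error below $2\theta$.
By~\eqref{eq:mass}, they cost at most $Z/4$ in all.
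\item The edges cut in Step~3(d) were cut by $\cP$, and $\sigma\le\nu$. By
Lemma~\ref{lem:dichotomy}, Cauchy--Schwarz and~\eqref{eq:mass}, they cost at
most
\[
384M\sqrt{\Lambda}\sum_Y\sqrt{\frac{\theta\,\nu(Y)\,W(Y)\,W(X)}{Z}}
\le384\sqrt3\,M\sqrt\Lambda\;W(X).
\]
\end{enumerate}
The new cost is thus at most $Z/4+671M\sqrt\Lambda\,W(X)\le Z/2$, and there are
at most $\log_2n$ rounds.

Fewer than $K$ classes reach Step~3. The new guess is determined by the old one
and by one guess for each of these classes. So a round multiplies the size by
at most $(n+1)^{5K^4}$.
\end{proof}

It remains to apply this lemma recursively. A guess may cut many edges, so we
will replace it by a minimum cut that nearly agrees with all guesses made so
far.

\begin{theorem}
\label{thm:upper}
For every integer $K$ with $2\le K\le n$, the graph $G$ has a
congestion-approximator with $\exp(O(K^4\log^3n))$ rows, each a normalized cut,
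and quality
\[
O\!\left(\Big(\frac{\log n}{\log K}\Big)^{5/2}\sqrt{\log n}\right).
\]
In particular, for each fixed $\delta\in(0,1)$ there is one with
$2^{O(n^\delta)}$ rows and quality $O(\delta^{-5/2}\sqrt{\log n})$.
\end{theorem}

\begin{proof}
Let $\cP_0=\{V\}$. Obtain $\cP_i$ by applying Lemma~\ref{lem:split} to every
part of $\cP_{i-1}$, and let $\Sh_i$ be the union of the resulting guesses. For
$h=\lceil\Lambda\rceil$, the partition $\cP_h$ consists of singletons. None of
these partitions depends on the outcome of $S$.

Let $\sigma_i(v)$ be the capacity of the edges at $v$ that are cut by $\cP_i$
but not by $\cP_{i-1}$. Lemma~\ref{lem:split} gives
$\Ex\,\sigma_i(S\sd\Sh_i)\le\beta W(V)$. Hence
\[
\Psi=u(S)+\sum_{i=1}^h\sigma_i(S\sd\Sh_i)
\qquad\text{satisfies}\qquad
\Ex\,\Psi\le(1+2h\beta)\,\Ex\,u(S).
\]
For $0\le i\le h$ and $T\subseteq V$, define
\[
\Phi_i(T)=\sum_{X\in\cP_i}u(X\cap T,\,X\setminus T)
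+\sum_{j=1}^{i}\sigma_j(T\sd\Sh_j).
\]
This is a sum of separate terms, one for each part of $\cP_i$. Let $T_i$
minimize it, with ties in each part broken by a fixed rule. Then $T_i\cap X$,
for $X\in\cP_i$, depends only on the sets $\Sh_j\cap X$ with $j\le i$. Also put
$\cP_{h+1}=\cP_h$, $\Phi_{h+1}=\Phi_h$ and $T_{h+1}=S$. For all $i$ we have
$\Phi_i(T_i)\le\Phi_i(S)\le\Psi$.

As $G$ is connected, $T_0$ is $\emptyset$ or $V$. So $\one_S$ is a constant
vector plus the sum of
\[
x_{i,X}=\one_{X\cap T_{i+1}}-\one_{X\cap T_i}
\qquad(0\le i\le h,\ X\in\cP_i).
\]
For $i<h$, the vector $x_{i,X}$ is determined by the guesses made for $X$ and
its ancestors. It therefore takes at most $\exp(O(hK^4\log^2n))$ values. For
$i=h$ it takes at most three. Let $\cX$ consist of all these values.

For each $i$ we bound $\sum_X\TV(x_{i,X})$, which has three contributions.
\begin{enumerate}
\item The edges cut by $\cP_i$ contribute
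\[
\sum_{j\le i}\sigma_j(T_i\sd T_{i+1})
\le\sum_{j\le i}\sigma_j(T_i\sd\Sh_j)+\sum_{j\le i}\sigma_j(T_{i+1}\sd\Sh_j).
\]
\item The edges inside parts of $\cP_i$ that cross $T_i$, and the edges inside
parts of $\cP_{i+1}$ that cross $T_{i+1}$, contribute the first sums in
$\Phi_i(T_i)$ and $\Phi_{i+1}(T_{i+1})$.
\item For $i<h$, there are also the edges first cut by $\cP_{i+1}$ that cross
$T_{i+1}$. Each of them crosses $S$ or has an end in $T_{i+1}\sd S$. So they
contribute at most
\[
u(S)+\sigma_{i+1}(S\sd\Sh_{i+1})+\sigma_{i+1}(T_{i+1}\sd\Sh_{i+1}).
\]
\end{enumerate}
The total is at most $\Phi_i(T_i)+\Phi_{i+1}(T_{i+1})+\Psi\le3\Psi$. So
Lemma~\ref{lem:boost} applies with
\[
\alpha=3(h+1)(1+2h\beta)=O(\Lambda^{5/2}\sqrt{\log n}).
\]
For the last claim, take $K=\lceil n^{\delta/5}\rceil$.
\end{proof}

\section{Minor-Free Graphs}
\label{sec:minor}

When $G$ excludes a fixed minor, it is enough to read the cut at a few
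landmarks. We choose them by ball sizes, as in distance oracles~\cite{TZ05} and
density nets~\cite{CDG06}.

\begin{theorem}
\label{thm:minor}
Let $G$ exclude a fixed minor $H$. For every integer $K\ge2$, it has a
congestion-approximator with at most $n^32^{K+2}$ rows and quality
$O_H(\lceil\log n/\log K\rceil)$.
\end{theorem}

\begin{proof}
Fix a random cut $S$, and let $h=\lceil\log n/\log K\rceil$. For $0\le j\le h$,
let $r_j(v)$ be the least radius for which the closed ball $B(v,r_j(v))$ has at
least $\min\{K^j,n\}$ vertices. Each $r_j$ is $1$-Lipschitz, and
$0=r_0\le r_1\le\dots\le r_h$. The random choices below are independent of $S$
and of each other.

\medskip\noindent
\emph{Landmarks.}
Scan the vertices in increasing order of $r_j$. Make $v$ a $j$-landmark if
$B(v,r_j(v))$ is disjoint from the balls of the earlier $j$-landmarks. Every
$z$ then has a $j$-landmark $y$ with $r_j(y)\le r_j(z)$ and
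$\dist(z,y)\le2r_j(z)$.

Apply Lemma~\ref{lem:classes} to $r_j$. Split each class inside
$\{\theta\le r_j<2\theta\}$ further by Theorem~\ref{thm:kpr}, with
$\Delta=\theta/2$. Call the result $\cP_j$. The part containing $v$ has
diameter at most $r_j(v)/2$, and every edge $e=ab$ satisfies
\begin{equation}
\label{eq:pj}
\big(r_j(a)+r_j(b)\big)\Pr[\cP_j\text{ cuts }e]\le(5+8\gamma)\ell_e .
\end{equation}
Pick a vertex $z$ in each part, and let $c_j$ map the whole part to a
$j$-landmark of $z$. For $v$ in that part we have $r_j(z)\le\frac32r_j(v)$. So
the ball of the landmark $c_j(v)$ lies inside $B(v,5r_j(v))$. The map $c_0$ is
the identity. The map $c_h$ is constant, since there is only one $h$-landmark.

\medskip\noindent
\emph{Parts with few landmarks.}
For $0\le j<h$, choose $\zeta$ uniformly in $[1/40,1/20]$. Call $v$ \emph{slow}
if $r_j(v)<\zeta r_{j+1}(v)$, and \emph{fast} otherwise. Form $\cQ_j$ from
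$\cP_{j+1}$ by separating slow vertices from fast ones, and then splitting the
fast ones along $\cP_j$.

Consider an edge $e=ab$, and let $\varrho=\max\{r_{j+1}(a),r_{j+1}(b)\}$. The
ratio $r_j/r_{j+1}$ differs by at most $2\ell_e/\varrho$ between $a$ and $b$.
If both can be fast, then $r_j(a)+r_j(b)\ge\varrho/40$. Together
with~\eqref{eq:pj} for $j$ and $j+1$, this gives
\begin{equation}
\label{eq:qj}
\varrho\,\Pr[\cQ_j\text{ cuts }e]=O(\gamma\ell_e).
\end{equation}

On each $X\in\cQ_j$ the map $c_{j+1}$ is constant. We claim that $c_j$ takes at
most $K$ values on $X$. If $X$ is fast, it takes one. If $X$ is slow, fix
$v\in X$ and let $r=r_{j+1}(v)$. Every $v'\in X$ has $\dist(v,v')\le r/2$ and
$r_j(v')<\frac1{20}\cdot\frac32r$. So the ball of $c_j(v')$ lies inside
$B(v,\frac78r)$, which has fewer than $K^{j+1}$ vertices. The landmark balls
are disjoint and have at least $K^j$ vertices each, which proves the claim.

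\medskip\noindent
\emph{The decomposition.}
Let $x_j(v)=\one_S(c_j(v))$. Then $\one_S$ is the constant vector $x_h$ plus
the sum of $\one_X\cdot(x_j-x_{j+1})$ over $0\le j<h$ and $X\in\cQ_j$. Once the
partitions are fixed, each summand takes at most $2^{K+1}$ values.

Consider the contribution of an edge $e=ab$ to the total variation at level
$j$, averaged over $S$ by~\eqref{eq:sep}. If $\cQ_j$ cuts $e$, it is at most
\[
u_e\big(\dist(c_j(a),c_{j+1}(a))+\dist(c_j(b),c_{j+1}(b))\big)\le20\,u_e\varrho .
\]
Otherwise it is at most $u_e\dist(c_j(a),c_j(b))$. This is zero unless $\cP_j$
cuts $e$, and it never exceeds $u_e\big(\ell_e+5r_j(a)+5r_j(b)\big)$.
By~\eqref{eq:pj} and~\eqref{eq:qj}, the expected contribution is
$O(\gamma u_e\ell_e)$.

So for some fixed choice of the partitions, the expected total variation is
$O(\gamma h)W(V)=O(\gamma h)\,\Ex\,u(S)$. Lemma~\ref{lem:boost} with
$N_0\le nh2^{K+1}\le n^22^{K+1}$ completes the proof.
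\end{proof}

For $N\ge8n^4$, the choice $K=\lfloor\log_2(N/(4n^3))\rfloor$ has $K\ge2$ and
$K=\Theta(\log N)$. Series-parallel graphs are planar, so
Theorems~\ref{thm:lower} and~\ref{thm:minor} match.

\begin{corollary}
\label{cor:tight}
Let $N\ge8n^4$. In the worst case over planar graphs with at most $n$ vertices,
the best quality of a congestion-approximator with at most $N$ rows is
\[
\Theta\!\left(1+\frac{\log n}{\log\log N}\right).
\]
The same holds for every proper minor-closed family that contains the
series-parallel graphs.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ABS15}
S.~Arora, B.~Barak, and D.~Steurer.
Subexponential algorithms for unique games and related problems.
\emph{J. ACM}, 62(5), 2015.

\bibitem{Ball92}
K.~Ball.
Markov chains, Riesz transforms and Lipschitz maps.
\emph{Geom. Funct. Anal.}, 2(2), 1992.

\bibitem{BJS26}
N.~Bansal, A.~Jambulapati, and T.~Saranurak.
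Expander decomposition with almost optimal overhead.
arXiv:2602.15015, 2026.

\bibitem{BL99}
Y.~Bartal and S.~Leonardi.
On-line routing in all-optical networks.
\emph{Theoret. Comput. Sci.}, 221, 1999.

\bibitem{CDG06}
T.-H.~H. Chan, M.~Dinitz, and A.~Gupta.
Spanners with slack.
In \emph{ESA}, 2006.

\bibitem{DJT95}
J.~Diestel, H.~Jarchow, and A.~Tonge.
\emph{Absolutely Summing Operators}.
Cambridge University Press, 1995.

\bibitem{FT03}
J.~Fakcharoenphol and K.~Talwar.
An improved decomposition theorem for graphs excluding a fixed minor.
In \emph{APPROX-RANDOM}, 2003.

\bibitem{IW91}
M.~Imase and B.~M. Waxman.
Dynamic Steiner tree problem.
\emph{SIAM J. Discrete Math.}, 4(3), 1991.

\bibitem{KLOS14}
J.~A. Kelner, Y.~T. Lee, L.~Orecchia, and A.~Sidford.
An almost-linear-time algorithm for approximate max flow in undirected graphs,
and its multicommodity generalizations.
In \emph{SODA}, 2014.

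\bibitem{KPR93}
P.~Klein, S.~A. Plotkin, and S.~Rao.
Excluded minors, network decomposition, and multicommodity flow.
In \emph{STOC}, 1993.

\bibitem{LRW25}
J.~Li, S.~Rao, and D.~Wang.
Congestion-approximators from the bottom up.
In \emph{SODA}, 2025.

\bibitem{Madry10}
A.~Madry.
Fast approximation algorithms for cut-based problems in undirected graphs.
In \emph{FOCS}, 2010.

\bibitem{MMVW97}
B.~M. Maggs, F.~Meyer auf der Heide, B.~V\"ocking, and M.~Westermann.
Exploiting locality for data management in systems of limited bandwidth.
In \emph{FOCS}, 1997.

\bibitem{NPSS06}
A.~Naor, Y.~Peres, O.~Schramm, and S.~Sheffield.
Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces.
\emph{Duke Math. J.}, 134(1), 2006.

\bibitem{OneTree26}
One tree for all cuts: tight bounds and polynomial-time constructions.
Preprint, arXiv:2612.47002.

\bibitem{Peng16}
R.~Peng.
Approximate undirected maximum flows in $O(m\,\mathrm{polylog}(n))$ time.
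In \emph{SODA}, 2016. arXiv:1411.7631.

\bibitem{Racke02}
H.~R\"acke.
Minimizing congestion in general networks.
In \emph{FOCS}, 2002.

\bibitem{Racke08}
H.~R\"acke.
Optimal hierarchical decompositions for congestion minimization in networks.
In \emph{STOC}, 2008.

\bibitem{RS14}
H.~R\"acke and C.~Shah.
Improved guarantees for tree cut sparsifiers.
In \emph{ESA}, 2014.

\bibitem{RST14}
H.~R\"acke, C.~Shah, and H.~T\"aubig.
Computing cut-based hierarchical decompositions in almost linear time.
In \emph{SODA}, 2014.

\bibitem{Sherman13}
J.~Sherman.
Nearly maximum flows in nearly linear time.
In \emph{FOCS}, 2013.

\bibitem{TZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1), 2005.

\bibitem{Vaughn26}
T.~Vaughn.
Cut-matching with attenuation: faster expander decompositions and approximate
max flow.
arXiv:2611.36753, 2026.

\bibitem{Wice26}
A.~Wice.
Maximum flow and minimum-cost flow in near-linear time.
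arXiv:2612.21496, 2026.

\end{thebibliography}

\end{document}
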